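\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\title{Bias-Variance Games with General Rewards\\ and Error Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bias-variance game of Feng, Gradwohl, Hartline, Johnsen, and Nekipelov, competing firms split a fixed mean squared error between bias and variance, and the firm with the best prediction earns a reward minus its squared error. Their main theorem states that lower bias is better against every realized prediction of the opponent, provided that errors are normal and the reward exactly equals the mean squared error. We go beyond both provisions. First, the theorem holds for every symmetric density whose score has elasticity between $-1$ and $1$, and neither bound can be relaxed. This covers Laplace, logistic, and Student errors. Second, for concave scores we determine exactly the rewards for which minimal bias is ex post dominant, and exactly those for which it is dominant for every number of players. For normal errors and zero bias, the ratio of reward to error must lie in $[0.291\ldots,2.525\ldots]$ and in $[0.291\ldots,\infty)$, respectively. Third, with two players and normal errors, lower bias is dominant for every reward. This proves a statement that Feng et al.\ observed numerically and adopted as an assumption.
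\end{abstract}

\section{Introduction}

A firm that tunes a learning algorithm decides how much of its error will come from bias and how much from variance. Under squared loss a monopolist cares only about the total. A firm that serves a customer only when its prediction beats those of its rivals also cares about the split, because the split affects how often it wins and how good its predictions are when it does.

\citet{FGHJN} capture this in the bias-variance game. Each player picks an error distribution with a given mean squared error $T$, and the player whose realized error is smallest receives a reward $R$ minus her squared error. Their main result (Theorem 4.1 of that paper) is that, if errors are normal and $R=T$, lowering bias is beneficial whatever the opponent's realization.

The condition $R=T$ says that a monopolist would exactly break even. Together with normality, it produces a cancellation on which the proof depends. For other rewards and other distributions Feng et al.\ give numerical evidence only, and their analysis of the ex ante choice of algorithms takes the extension to other rewards as an assumption. In this paper we prove such extensions and locate the points at which they stop holding.

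\paragraph{Overview of model and results.}
A player's error is $\sigma Z+\mu$, where $Z$ is a fixed symmetric random variable with variance $1$ and density $f$, and $\mu^2+\sigma^2=T$. Our conditions on $Z$ concern its score $s=-f'/f$ on the positive half-line.

We first keep $R=T$ and show that the ex post preference for lower bias holds whenever the elasticity $zs'(z)/s(z)$ stays in $[-1,1]$. The statement becomes false if either endpoint is moved outward. The normal distribution, whose elasticity is identically $1$, thus lies on the boundary of the class.

We then let the reward vary, and suppose that the score is concave, as it is for the normal, Laplace, and logistic distributions. We show that zero bias is ex post dominant if and only if
\[
\E\big[Z^2 \,\big|\, |Z|<1\big]\;\le\; R/T\;\le\;\E\big[Z^2\,\big|\,|Z|>1\big].
\]
It is dominant for every number of players if and only if the first of these two inequalities holds, and so in particular whenever a monopolist would be willing to operate. There are equally exact statements when bias cannot be reduced all the way to zero. Finally, for two players with normal errors, lower bias is dominant with no restriction on $R/T$. This proves assumption A2 of \citet{FGHJN}. Their stronger assumption A2$'$, which allows the players' total errors to differ, turns out to be false.

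\paragraph{Related literature.}
The model, and the idea of differentiating the ex post utility along the curve of constant total error, are due to \citet{FGHJN}. We are not aware of an earlier extension of their theorem to other rewards or distributions. Competition between algorithms was studied before by \citet{IKLMPT} and, for regression, by \citet{BT}. Later work examines the bias-variance tradeoff in other market models. \citet{IK} show that competition in targeting can lead firms to more biased algorithms, and \citet{DOZ} study firms that sell models to a consumer who can average them.

On the technical side, densities for which $s(z)/z$ decreases are called strongly super-Gaussian by \citet{PKM}. This is one half of our elasticity condition. We also use several classical ideas: the comparison of integrals by counting sign changes \citep{KN}, the star order and the passage from likelihood ratios to hazard rates \citep[see][]{SS}, and Khintchine's theorem that a distribution that is symmetric and unimodal about $c$ is a mixture of uniform distributions on intervals centered at $c$ \citep[see][]{DJ}.

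\paragraph{Organization.}
Section~\ref{sec:model} describes the game and the error distributions. Section~\ref{sec:expost} contains the results on ex post dominance, and Section~\ref{sec:dominant} those on dominance. Section~\ref{sec:conclusions} concludes. The longer proofs are in the appendix.

\section{Model and Preliminaries}\label{sec:model}

\subsection{The Game}

Each of $n\ge2$ players chooses an error distribution $\sigma Z+\mu$ with $\mu^2+\sigma^2=T$, and the errors $a_1,\dots,a_n$ are drawn independently. Player $i$ receives $R-a_i^2$ if $|a_i|<\min_{j\ne i}|a_j|$, and $0$ otherwise. Dividing all errors by $\sqrt T$ shows that only $R/T$ matters, so we set $T=1$ and let $R\ge0$ vary. Since $Z$ is symmetric we may take $\mu\ge0$. The strategies are thus\footnote{We omit the deterministic strategy $\mu=1$ so that ties have probability zero. At $R=1$ it earns $0$ while all other strategies earn a positive amount, so the comparison in Theorem~\ref{thm:dist} extends to it.}
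\[
X_\mu=\sigma Z+\mu,\qquad \sigma=\sqrt{1-\mu^2},\qquad \mu\in[0,1).
\]
For an exogenous lower bound $\nu\in[0,1)$ on the bias, let $\X_\nu=\{X_\mu:\nu\le\mu<1\}$. When the smallest absolute error among her opponents is $a>0$, a player who chooses $X_\mu$ has utility
\[
U_R(\mu,a)=\E\big[(R-X_\mu^2)\,\one\{|X_\mu|<a\}\big].
\]

\paragraph{Solution concepts.}
A strategy is \emph{ex post dominant} if it maximizes $U_R(\cdot,a)$ over the player's strategy class for every $a>0$. It is \emph{dominant} if it maximizes her expected utility against every profile of opponents' strategies, and \emph{strictly dominant} if it is always the only maximizer. Ex post dominance implies dominance for any number of players.

\subsection{Error Distributions}

Throughout, $Z$ has variance $1$ and a density $f$ that is even, positive, and continuous on $\R$, and continuously differentiable away from $0$. Its \emph{score} is the odd function $s=-f'/f$ on $\R\setminus\{0\}$.

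\begin{definition}\label{def:score}
Suppose $s>0$ on $(0,\infty)$. The score is \emph{inelastic} if $s(z)/z$ is nonincreasing and $zs(z)$ is nondecreasing on $(0,\infty)$. It is \emph{concave} if $s$ is concave on $(0,\infty)$.
\end{definition}

For differentiable $s$, the first condition reads $|zs'(z)/s(z)|\le1$. A positive concave function on $(0,\infty)$ is nondecreasing, and its ratio to $z$ is nonincreasing, so concave scores are inelastic. Some examples follow.
\begin{center}
\begin{tabular}{lll}
Distribution & $s(z)$ for $z>0$ & Score\\\hline
Normal & $z$ & concave\\
Laplace & $\sqrt2$ & concave\\
Logistic & $\frac{\pi}{\sqrt3}\tanh\frac{\pi z}{2\sqrt3}$ & concave\\
$f\propto e^{-c|z|^\alpha}$, $1\le\alpha\le2$ & $c\alpha z^{\alpha-1}$ & concave\\
$f\propto e^{-c|z|^\alpha}$, $0<\alpha<1$ & $c\alpha z^{\alpha-1}$ & inelastic\\
Student, $d>2$ degrees of freedom & $(d+1)z/(d-2+z^2)$ & inelastic
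\end{tabular}
\end{center}

\subsection{The Marginal Effect of Bias}

Fix $\mu$, and let $p(x)=f((x-\mu)/\sigma)/\sigma$ be the density of $X_\mu$. For $x\ge0$, let $G(x)=\Pr[|X_\mu|<x]$ and $g(x)=p(x)+p(-x)$, and define
\begin{align*}
t(x)&=\frac{p(x)-p(-x)}{g(x)}=\tanh w(x),\qquad\text{where } w(x)=\frac12\log\frac{p(x)}{p(-x)},\\
J(x)&=p(x)(1-\mu x)-p(-x)(1+\mu x)=g(x)\,\big(t(x)-\mu x\big),\\
K(x)&=\int_0^x yJ(y)\,dy.
\end{align*}
We attach the bias as a subscript when it varies. Primes on these functions denote derivatives in $x$. Since $\partial_\mu[(\pm x-\mu)/\sigma]=(\pm\mu x-1)/\sigma^3$,
\begin{equation}\label{eq:dG}
\partial_\mu G_\mu(x)=-J(x)/\sigma^2 .
\end{equation}
So $J(x)/\sigma^2$ is the rate at which added bias moves probability out of $(-x,x)$. Integration by parts gives $U_R(\mu,a)=(R-a^2)G(a)+2\int_0^a xG(x)\,dx$, and hence
\begin{equation}\label{eq:dU}
\partial_\mu U_R(\mu,a)=-D_R(a)/\sigma^2,\qquad D_R(a)=(R-a^2)J(a)+2K(a).
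\end{equation}
The constraint on total error enters through the identity
\begin{equation}\label{eq:moment}
\int_0^\infty x\,t(x)g(x)\,dx=\E[X_\mu]=\mu,\qquad\text{so that}\qquad K(\infty)=\mu-\mu\,\E[X_\mu^2]=0 .
\end{equation}
A symmetric unimodal density with finite variance has $z^3f(z)$ bounded. Thus $D_R(a)$ is bounded, uniformly over $a>0$ and over $\mu$ in compact subsets of $[0,1)$, and we may take expectations over $a$ in \eqref{eq:dU}.

\section{Ex Post Preference for Lower Bias}\label{sec:expost}

We first vary the distribution while keeping $R=1$, and then vary the reward.

\subsection{Other Distributions}

\begin{theorem}\label{thm:dist}
Let $Z$ have an inelastic score. Then $\partial_\mu U_1(\mu,a)<0$ for all $\mu\in(0,1)$ and $a>0$. In particular, $U_1(\nu,a)>U_1(\mu,a)$ whenever $0\le\nu<\mu<1$.
\end{theorem}

The proof, in Appendix~\ref{app:dist}, does not need a closed form for the utility. We show that $J$ changes sign once, from positive to negative, so that $K>0$ by \eqref{eq:moment}. The other term of $D_1(a)$ is negative only when $a$ lies between $1$ and the point of the sign change, and there we show that $D_1(a)>D_1(1)=2K(1)$.

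The normal case is the main theorem of \citet{FGHJN}, and the Laplace case confirms one of their numerical findings. They also report, from numerical calculations, that the ex post utility is not monotone for logistic errors. Theorem~\ref{thm:dist} shows that it is monotone when the logistic distribution is scaled to unit variance, as the model requires.

Both bounds on the elasticity are best possible.

\begin{proposition}\label{prop:sharp}
For every $\eps>0$, Theorem~\ref{thm:dist} becomes false if, in Definition~\ref{def:score}, either $s(z)/z$ is replaced by $s(z)/z^{1+\eps}$ or $zs(z)$ is replaced by $z^{1+\eps}s(z)$. For $f\propto e^{-c|z|^\alpha}$, its conclusion holds if and only if $\alpha\le2$.
\end{proposition}

\begin{proof}
As $a\to0$, we have $U_1(\mu,a)/(2a)\to p(0)=\sqrt{1+z^2}\,f(z)$, where $z=\mu/\sigma$. The conclusion of the theorem forces this limit to be nonincreasing in $z$, that is,
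\begin{equation}\label{eq:necessary}
zs(z)\ge z^2/(1+z^2)\qquad\text{for all } z>0.
\end{equation}
If $f\propto e^{-c|z|^\alpha}$ with $\alpha>2$, this fails for small $z$. Together with Theorem~\ref{thm:dist} this proves the last claim, and $\alpha=2+\eps$ handles the first replacement.

For the second, take the even density whose score is $z/2$ on $[1,\infty)$, is $z^{-1-\eps}/2$ on $[\eta,1]$, and is constant on $(0,\eta]$. Then $s(z)/z$ is nonincreasing and $z^{1+\eps}s(z)$ is nondecreasing. Up to normalization, the density is $e^{(1-z^2)/4}$ on $[1,\infty)$ and $\exp((z^{-\eps}-1)/(2\eps))$ on $[\eta,1]$. The latter function is not integrable at $0$, so the variance $V$ tends to $0$ with $\eta$. Choose $\eta$ with $V<1$ and rescale to unit variance. At $z=V^{-1/2}>1$ the rescaled score has $zs(z)=1/2$, which violates \eqref{eq:necessary}.
\end{proof}

\subsection{Other Rewards}

For $\nu\in[0,1)$, define
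\[
R_-(\nu)=\E\big[X_\nu^2\,\big|\,|X_\nu|<1\big]\qquad\text{and}\qquad R_+(\nu)=\E\big[X_\nu^2\,\big|\,|X_\nu|>1\big],
\]
and note that $R_-(\nu)<1<R_+(\nu)$.

\begin{theorem}\label{thm:range}
Let $Z$ have a concave score, and let $\nu\in[0,1)$. If $R_-(\nu)\le R\le R_+(\nu)$, then $U_R(\nu,a)>U_R(\mu,a)$ for all $\mu\in(\nu,1)$ and $a>0$. For any other $R$, there are $\mu\in(\nu,1)$ and $a>0$ with $U_R(\nu,a)<U_R(\mu,a)$.
\end{theorem}

The two thresholds come from deviations to an almost deterministic error. If the reward is small and the opponent's error is just below $1$, such a deviation lets the player avoid winning. If the reward is large and the opponent's error is just above $1$, it lets her win almost surely. The work, done in Appendix~\ref{app:range}, is to show that when neither of these deviations is profitable, no deviation is profitable against any realization.

\begin{corollary}\label{cor:range}
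Let $Z$ have a concave score. The minimal-bias strategy $X_\nu$ is ex post dominant in $\X_\nu$ if and only if $R_-(\nu)\le R\le R_+(\nu)$. The function $U_R(\cdot,a)$ is decreasing on all of $[0,1)$ for every $a>0$ if and only if $R=1$.
\end{corollary}

The second statement holds because, as $\nu\to1$, we have $\E|X_\nu^2-1|\to0$ and $\Pr[|X_\nu|<1]\to1/2$, so that $R_\pm(\nu)\to1$. For $\nu=0$ the thresholds are, to three decimals:
\begin{center}
\begin{tabular}{lccc}
 & Normal & Laplace & Logistic\\\hline
$R_-(0)$ & $0.291$ & $0.225$ & $0.272$\\
$R_+(0)$ & $2.525$ & $3.414$ & $2.868$
\end{tabular}
\end{center}

\section{Dominant Strategies}\label{sec:dominant}

Outside the interval of Theorem~\ref{thm:range}, a player who knew her opponents' errors might want more bias. We now ask whether she does when she knows only their distributions.

\subsection{Many Players}

For $R\ge1$ she never does, even if the opponents' errors have other shapes and arbitrary variances.

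\begin{theorem}\label{thm:many}
Let $Z$ have a concave score, and let $R\ge1$. Let the opponents' errors $Y_1,\dots,Y_{n-1}$ be independent, each with a density that is symmetric and unimodal about some point of $[-1,1]$. Then $\frac{d}{d\mu}\E\big[U_R(\mu,\min_j|Y_j|)\big]<0$ for all $\mu\in(0,1)$.
\end{theorem}

Since $U_R=U_1+(R-1)G$, by Theorem~\ref{thm:dist} it is enough to show that bias does not raise the probability of winning. This is done in Appendix~\ref{app:many}, where we also prove the following corollary.

\begin{corollary}\label{cor:many}
Let $Z$ have a concave score, and let all players choose from $\X_\nu$. Then $X_\nu$ is dominant for every number of players if and only if $R\ge R_-(\nu)$. In that case it is strictly dominant, and the unique Nash equilibrium is for all players to choose it.
\end{corollary}

\subsection{Two Players with Normal Errors}

Against a single opponent, normal errors require no lower bound on the reward.

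\begin{theorem}\label{thm:two}
Let $Z$ be normal, let $R\ge0$, and let $Y\in\X_0$ be the opponent's error. Then $\frac{d}{d\mu}\E\big[U_R(\mu,|Y|)\big]<0$ for all $\mu\in(0,1)$. Hence, in the two-player game on $\X_\nu$, minimal bias is strictly dominant for every reward.
\end{theorem}

The proof is in Appendix~\ref{app:two}. The new case is $R=0$, where we show that bias increases the expected cost $\E[X_\mu^2\one\{|X_\mu|<|Y|\}]$, although it does not increase the probability of paying it.

\paragraph{The ex ante game.}
\citet{FGHJN} fix the reward at $1$. Their assumption A2 is that lower bias is dominant for two players with normal errors and any common total error $T$. This is Theorem~\ref{thm:two} with $R=1/T$, so A2 can be deleted from the hypotheses of their Theorem 5.1 on the ex ante game.

Their assumption A2$'$ asserts the same for arbitrary total errors $T_1$ and $T_2$. In fact, zero bias is dominant for player 1 for every $T_2$ if and only if $R_-(0)\le1/T_1\le R_+(0)$, or approximately $0.396\le T_1\le3.435$. Sufficiency follows from Corollary~\ref{cor:range}. For necessity, take $\mu$ and $a$ from the last part of Theorem~\ref{thm:range}, set $T_2=a^2T_1$, and let the variance of player 2 tend to $0$.

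\section{Conclusions}\label{sec:conclusions}

The preference of competing predictors for variance over bias depends neither on normality nor on an exact balance between reward and error. For concave scores it holds ex post on an explicit interval of rewards, and in dominant strategies, for every number of players, on the half-line that starts at the same lower endpoint.

Two questions are left open. We do not know whether Theorem~\ref{thm:range} extends to all inelastic scores, and in particular to Student errors. We have also not determined which non-normal distributions satisfy Theorem~\ref{thm:two} when the reward is small.

\appendix
\newpage
\begin{center}\Large\textbf{Appendix}\end{center}

\section{Proof of Theorem~\ref{thm:dist}}\label{app:dist}

In this section the score is inelastic and $\mu\in(0,1)$. We begin with an inequality for $f$ that will determine the sign of $J$ on $(0,\mu)$.

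\begin{lemma}\label{lem:twopoint}
If $0<z_1<z_2$, then $f(z_1)\big(2+z_1(z_1+z_2)\big)>f(z_2)\big(2+z_2(z_1+z_2)\big)$.
\end{lemma}

\begin{proof}
Replace the constant $2$ on each side by $2V$, where $V=\int_0^\infty z^2f/\int_0^\infty f$. The resulting claim and the inelasticity of the score are invariant under rescaling $z$ and $f$, so we may assume $z_2=1$ and $f(1)=1$. Put $\eps=z_1$, $F=f(\eps)>1$, and $\eta=\eps F$. The claim becomes
\[
V>V_*:=\frac{(1+\eps)(1-\eta)}{2(F-1)}.
\]
This is trivial if $\eta\ge1$, so suppose $\eta<1$. Let
\[
r=\frac{\log F}{\log(1/\eps)}<1,\qquad k=\frac{2\log F}{1-\eps^2},\qquad \Lambda=\frac{F-1}{\log F}>1 .
\]
Because $\log F=\int_\eps^1s$, the numbers $r$ and $k$ are weighted averages over $[\eps,1]$ of $zs(z)$ and of $s(z)/z$, respectively.

On $(0,\eps)$ we thus have $zs(z)\le r$, so $f(z)\le z^{-r}$ and $\int_0^\eps f\le\eta/(1-r)$. On $[\eps,1]$, log-convexity of $z^{-r}$ gives $z^{-r}\le F^{(1-z)/(1-\eps)}$. Therefore
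\[
(1-\eta)\int_0^\eps f\le\eta\,\frac{1-\eta}{1-r}=\eta\int_\eps^1z^{-r}dz\le\eta(1-\eps)\Lambda .
\]
Next, since $s(z)/z$ is nonincreasing, $\log f$ is a convex function of $z^2$, and so is $f$. Hence $f(z)\le1+(F-1)(1-z^2)/(1-\eps^2)$ on $[\eps,1]$, and
\[
\int_\eps^1f\le(1-\eps)+\frac{(F-1)(1-\eps)(2+\eps)}{3(1+\eps)}\le(1-\eps)\Lambda+\frac{2(F-1)}{3(1+\eps)} .
\]
The last two displays give $(1-\eta)\int_0^1f\le(1-\eps)\Lambda+\frac{2(F-1)}{3(1+\eps)}$, which is the same as $V_*\int_0^1f\le1/k+1/3$. As $f>1$ on $(0,1)$, it follows that
\[
\int_0^1(z^2-V_*)f>-1/k .
\]
Finally, on $(1,\infty)$ we have $s(z)\le kz$, so $k\int_1^\infty z^2f\ge-\int_1^\infty zf'=1+\int_1^\infty f$. Also $V_*\le1/k$, because $\eta>\eps$ and $F-1>\log F$. Thus $\int_1^\infty(z^2-V_*)f\ge1/k$. Adding the two bounds yields $V>V_*$.
\end{proof}

For $x\ge\mu$, put $z_1=(x-\mu)/\sigma$ and $z_2=(x+\mu)/\sigma$, and let $k(x)$ be the average of $s(\sqrt u)/\sqrt u$ over $u\in[z_1^2,z_2^2]$. Both endpoints increase with $x$, so $k$ is nonincreasing. For $x>\mu$,
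\begin{equation}\label{eq:k}
w(x)=\frac12\int_{z_1}^{z_2}s=\frac{\mu x\,k(x)}{\sigma^2}\qquad\text{and}\qquad\frac{s(z_1)}{z_1}\ge k(x)\ge\frac{s(z_2)}{z_2}.
\end{equation}

\begin{lemma}\label{lem:cross}
There is an $x^*\in[\mu,1/\mu)$ such that $J>0$ on $(0,x^*)$ and $J<0$ on $(x^*,\infty)$. Moreover, $K>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
For $0<x<\mu$, apply Lemma~\ref{lem:twopoint} at the points $(\mu\mp x)/\sigma$. The two factors multiplying $f$ equal $2(1\mp\mu x)/\sigma^2$, so $J(x)>0$. For $x\ge1/\mu$ we have $J(x)<0$, since $t<1$. On $[\mu,1/\mu)$, the sign of $J(x)$ is that of $w(x)/x-\artanh(\mu x)/x$. This function is nonnegative at $\mu$ by continuity of $J$, is strictly decreasing by \eqref{eq:k}, and tends to $-\infty$. This gives $x^*$. Consequently $K$ strictly increases from $K(0)=0$ and then strictly decreases to $K(\infty)=0$.
\end{proof}

\begin{lemma}\label{lem:slope}
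If $\mu<x<1/\mu$ and $(x-1)J(x)\ge0$, then $J'(x)<0$.
\end{lemma}

\begin{proof}
Differentiating and applying \eqref{eq:k},
\begin{align*}
J'(x)&=-\mu g-\frac{s(z_1)}{\sigma}\,p(x)(1-\mu x)+\frac{s(z_2)}{\sigma}\,p(-x)(1+\mu x)\\
&\le-\mu g+\frac{w}{\mu x}\Big[p(-x)(x+\mu)(1+\mu x)-p(x)(x-\mu)(1-\mu x)\Big]\\
&=g\cdot\Big[-\mu+w\Big(x+\frac1x-t\mu-\frac t\mu\Big)\Big].
\end{align*}
The hypothesis says that $(x-1)(t/\mu-x)\ge0$. So $x$ lies between $1$ and $t/\mu$, and $x+1/x\le t/\mu+\mu/t$. Since $t=\tanh w$ with $w>0$,
\[
\frac{J'(x)}{\mu g}\le-1+w\Big(\frac1t-t\Big)=-1+\frac{w}{\sinh w\cosh w}<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
By \eqref{eq:dU} we must show that $D_1(a)>0$. If $(a-1)J(a)\le0$, then $D_1(a)\ge2K(a)>0$. Otherwise $a$ lies strictly between $1$ and $x^*$, and Lemma~\ref{lem:slope} gives $J'<0$ between $1$ and $a$. Since $D_1'(x)=(1-x^2)J'(x)$, the function $D_1$ increases as $x$ moves from $1$ to $a$, in either direction. Hence $D_1(a)>D_1(1)=2K(1)>0$.
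\end{proof}

\section{Proof of Theorem~\ref{thm:range}}\label{app:range}

In this section the score is concave, so all of Appendix~\ref{app:dist} applies. Write $S=1-G$.

\begin{lemma}\label{lem:concave}
For every $\mu\in(0,1)$:
\begin{enumerate}
\item[(i)] $t$ is concave and nondecreasing, $t(0)=0$, and $t(x)/x$ is strictly decreasing;
\item[(ii)] $x^*>1$;
\item[(iii)] $J/G$ is strictly decreasing on $(0,x^*]$, and $-J/S$ is strictly increasing on $[x^*,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=x/\sigma$ and $\delta=\mu/\sigma$. For $y\ge0$ with $y\ne\delta$, put
\[
A(y)=s(y+\delta)-s(y-\delta)\qquad\text{and}\qquad B(y)=s(y+\delta)+s(y-\delta).
\]
Since $s$ is odd and nondecreasing, $A$ and $B$ are nonnegative and $B$ is nondecreasing. By concavity, $A$ is nonincreasing on $[0,\delta)$, where it equals $s(\delta+y)+s(\delta-y)$, and also on $(\delta,\infty)$. At $\delta$ it drops by $2s(0+)\ge0$. So $A$ is nonincreasing throughout.

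(i) We have $w(0)=0$ and $2\sigma w'=A$, so $w$ is concave and nondecreasing. It is positive for $x>0$. The claims follow because $\tanh$ is increasing and strictly concave on $[0,\infty)$.

(ii) Let $m=\E|X_\mu|<1$. The probability density $xg(x)/m$ has mean $1/m$. By \eqref{eq:moment} and Jensen's inequality, $\mu/m\le t(1/m)$. So $J(1/m)\ge0$ and $x^*\ge1/m>1$.

(iii) Let $q(x)=p(x)-p(-x)=t(x)g(x)$. From $p(\pm x)=g(1\pm t)/2$ we get $2\sigma q'/g=A-tB$, which is nonincreasing. Since $q(0)=q(\infty)=0$, the ratios $q(x)/G(x)$ and $-q(x)/S(x)$ are the $g$-weighted averages of $q'/g$ over $(0,x)$ and over $(x,\infty)$. Hence $q/G$ is nonincreasing and $q/S$ is nondecreasing, and both are positive. Now apply (i) to
\[
\frac JG=\frac qG\Big(1-\frac{\mu x}{t}\Big)\qquad\text{and}\qquad-\frac JS=\frac qS\Big(\frac{\mu x}{t}-1\Big),
\]
in which the second factors are nonnegative on the respective intervals.
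\end{proof}

\begin{lemma}\label{lem:density}
If $x>1$, $0\le\nu<\mu<1$, and $G_\mu(x)<G_\nu(x)$, then $g_\mu(x)\ge g_\nu(x)$.
\end{lemma}

\begin{proof}
By continuity we may assume $\nu>0$. Let $Q_\theta$ be the inverse function of $G_\theta$. By \eqref{eq:dG},
\[
(1-\theta^2)\,\partial_\theta\log Q_\theta(u)=\frac{t_\theta(Q_\theta(u))}{Q_\theta(u)}-\theta,
\]
which decreases in $u$ by Lemma~\ref{lem:concave}(i). So $\log Q_{\theta'}(u)-\log Q_\theta(u)$ decreases in $u$ whenever $\theta<\theta'$. Differentiating in $u$ at a point where both quantiles equal $x$ shows that
\begin{equation}\label{eq:star}
\theta<\theta'\ \text{ and }\ G_{\theta'}(x)=G_\theta(x)\quad\Longrightarrow\quad g_{\theta'}(x)\ge g_\theta(x).
\end{equation}
Let $\theta$ be the largest point of $[\nu,\mu]$ with $G_\theta(x)\ge G_\mu(x)$ and $g_\theta(x)\ge g_\nu(x)$. It exists because these conditions define a closed set containing $\nu$. Suppose that $\theta<\mu$. By \eqref{eq:star} and maximality, no $\theta'\in(\theta,\mu]$ has $G_{\theta'}(x)=G_\theta(x)$. So $G_\mu(x)<G_\theta(x)$ and, by continuity, $G_{\theta'}(x)<G_\theta(x)$ for all $\theta'\in(\theta,\mu]$. By \eqref{eq:dG} this forces $J_\theta(x)\ge0$, and in particular $x<1/\theta$. Differentiating \eqref{eq:dG} in $x$ and using Lemma~\ref{lem:slope},
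\[
\partial_\theta g_\theta(x)=-J_\theta'(x)/(1-\theta^2)>0.
\]
Then both defining conditions hold slightly to the right of $\theta$, a contradiction. Hence $\theta=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We begin with the last claim. As $\mu\to1$, we have $X_\mu\to1$ in $L^2$, so $U_R(\mu,a)$ tends to $0$ if $a<1$ and to $R-1$ if $a>1$. If $R<R_-(\nu)$ then $U_R(\nu,1)<0$, and so $U_R(\nu,a)<0$ for some $a<1$. If $R>R_+(\nu)$ then $U_R(\nu,1)<R-1$, and so $U_R(\nu,a)<R-1$ for some $a>1$. In both cases any $\mu$ close enough to $1$ does strictly better than $\nu$.

Now let $R_-(\nu)\le R\le R_+(\nu)$. We use the following observation. Let $h$ and $c\ge0$ be continuous on $[\nu,1)$, with $h$ differentiable on $(\nu,1)$. Then
\begin{equation}\label{eq:gronwall}
h(\nu)\ge0\ \text{ and }\ h'<-ch\ \text{ on }(\nu,1)\quad\Longrightarrow\quad h(\mu)<h(\nu)\ \text{ for all }\mu\in(\nu,1),
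\end{equation}
because $h(\mu)\exp\int_\nu^\mu c$ is strictly decreasing. There are four cases.

\medskip\noindent\textbf{Case 1:} $R\ge1$ and $a\le1$. For every $\mu\in(0,1)$, Lemma~\ref{lem:concave}(ii) gives $J(a)>0$. So $D_R(a)=D_1(a)+(R-1)J(a)>0$ by Theorem~\ref{thm:dist}.

\medskip\noindent\textbf{Case 2:} $R\ge1$ and $a>1$. Let
\[
h(\mu)=U_R(\mu,a)-(R-1)=\E\big[(X_\mu^2-R)\one\{|X_\mu|>a\}\big]=(a^2-R)S(a)+2\int_a^\infty xS,
\]
and let $c(\mu)=\max\{-J(a),0\}/(\sigma^2S(a))$. Then $h(\nu)\ge0$, because $\E[X_\nu^2\mid|X_\nu|>a]\ge R_+(\nu)\ge R$. At a value of $\mu$ with $J(a)\ge0$, we have $h'<0=-ch$ as in Case 1. At a value with $J(a)<0$, identity \eqref{eq:moment} and Lemma~\ref{lem:concave}(iii) give
\[
D_R(a)=(a^2-R)(-J(a))+2\int_a^\infty x\,(-J(x))\,dx>\frac{-J(a)}{S(a)}\,h(\mu),
\]
so again $h'<-ch$. Apply \eqref{eq:gronwall}.

\medskip\noindent\textbf{Case 3:} $R<1$ and $a\le1$. Let $h(\mu)=U_R(\mu,a)$ and $c(\mu)=J(a)/(\sigma^2G(a))\ge0$. Then $h(\nu)\ge0$, because $\E[X_\nu^2\mid|X_\nu|<a]\le R_-(\nu)\le R$. By Lemma~\ref{lem:concave}(ii) and (iii),
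\[
D_R(a)>\frac{J(a)}{G(a)}\Big[(R-a^2)G(a)+2\int_0^axG\Big]=\frac{J(a)}{G(a)}\,h(\mu).
\]
Apply \eqref{eq:gronwall}.

\medskip\noindent\textbf{Case 4:} $R<1$ and $a>1$. Fix $\mu>\nu$, let $\Delta=G_\nu-G_\mu$, and let
\[
W(x)=U_R(\nu,x)-U_R(\mu,x)=U_1(\nu,x)-U_1(\mu,x)-(1-R)\Delta(x).
\]
By Theorem~\ref{thm:dist}, $W(x)>0$ wherever $\Delta(x)\le0$. So suppose $\Delta(a)>0$, and let $a_0\ge1$ be the smallest number such that $\Delta>0$ on $(a_0,a]$. Either $\Delta(a_0)=0$, or $a_0=1$ and Case 3 applies. In both cases $W(a_0)>0$. On $(a_0,a)$, Lemma~\ref{lem:density} gives $W'(x)=(x^2-R)(g_\mu(x)-g_\nu(x))\ge0$. Hence $W(a)>0$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:many} and Corollary~\ref{cor:many}}\label{app:many}

\begin{lemma}\label{lem:win}
Let the score be concave and $\mu\in(0,1)$. If $Y$ has a density that is symmetric and unimodal about $c\in[-1,1]$, then $\E[J(|Y|)]\ge0$.
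\end{lemma}

\begin{proof}
By symmetry and Khintchine's theorem, we may assume that $c\ge0$ and that $Y$ is uniform on an interval $[b_1,b_2]$ with $b_1+b_2=2c\le2$. By Lemma~\ref{lem:cross}, $J(x)\ge xJ(x)/x^*$ for all $x\ge0$, so $\int_0^bJ\ge K(b)/x^*\ge0$ for all $b\ge0$. This settles the case $b_1\le0$.

Suppose $b_1>0$. We first claim that $\int_{b_1}^{b_2}(1-x)g(x)\,dx\ge0$. This is clear if $b_2\le1$. If $b_2>1$, the integrand is nonnegative on $[b_1,2-b_2]$. Its integral over $[2-b_2,b_2]$ is nonnegative too, since $\mu<1$ and the unimodality of $f$ give $g(1-y)\ge g(1+y)$ for $y\in[0,1]$.

Let $C=1/\int_{b_1}^{b_2}xg$, so that $C\ge1/\E|X_\mu|>1>b_1$, and define
\[
\rho(x)=\big(C\,\one\{b_1\le x\le b_2\}-x\big)\,g(x).
\]
Then $\int_0^\infty x\rho=0$ and, by the claim, $\int_0^\infty\rho\ge1-\E|X_\mu|>0$. The function $\rho$ is nonnegative on $I=[b_1,\min\{b_2,C\}]$ and nonpositive elsewhere. Let $\ell$ be the affine function that agrees with $t$ at the endpoints of $I$. As $t$ is concave, $t-\ell$ is also nonnegative on $I$ and nonpositive elsewhere. In particular, $\ell(0)\ge t(0)=0$. Using \eqref{eq:moment},
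\[
C\int_{b_1}^{b_2}J=C\int_{b_1}^{b_2}tg-\mu=\int_0^\infty t\rho\ge\int_0^\infty\ell\rho=\ell(0)\int_0^\infty\rho\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $M=\min_j|Y_j|$ and $\pi_j(x)=\prod_{k\ne j}\Pr[|Y_k|>x]$. Since $\pi_j$ is nonincreasing, Lemma~\ref{lem:cross} gives $J(x)\pi_j(x)\ge J(x)\pi_j(x^*)$ for all $x$. By Lemma~\ref{lem:win},
\[
\E[J(M)]=\sum_j\E\big[J(|Y_j|)\,\pi_j(|Y_j|)\big]\ge\sum_j\pi_j(x^*)\,\E[J(|Y_j|)]\ge0.
\]
Therefore $\E[D_R(M)]=\E[D_1(M)]+(R-1)\E[J(M)]>0$ by Theorem~\ref{thm:dist}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Strict dominance follows from Theorem~\ref{thm:range} if $R_-(\nu)\le R\le1$, and from Theorem~\ref{thm:many} if $R\ge1$. If $R<R_-(\nu)$, the proof of Theorem~\ref{thm:range} gives $\mu>\nu$ and $a\in(0,1)$ with $U_R(\nu,a)<U_R(\mu,a)$. These utilities are bounded and continuous in $a$. So it suffices to find, for large $m$, strategies for $m$ opponents whose smallest absolute error converges to $a$ in probability.

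Define $\beta_m$ by $\Pr[Z>\beta_m]=1/m$, so that $\beta_m\to\infty$. As $s$ is nondecreasing, $\Pr[Z>z+y]\le e^{-s(1)y}\,\Pr[Z>z]$ for $z\ge1$ and $y\ge0$. Hence, for $\eps\in(0,1)$,
\[
m\Pr[Z>(1+\eps)\beta_m]\to0\qquad\text{and}\qquad m\Pr[Z>(1-\eps)\beta_m]\to\infty.
\]
The minimum of $m$ independent copies of $Z$, divided by $\beta_m$, therefore tends to $-1$ in probability. Let every opponent choose standard deviation $(1-a)/\beta_m$. The corresponding bias tends to $1$, so this strategy lies in $\X_\nu$ for large $m$. The smallest signed error tends to $a>0$ in probability, and thus so does the smallest absolute error.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

In this section $Z$ is normal, $\mu\in(0,1)$, and $\kappa=\mu/\sigma^2$. Then $t(x)=\tanh\kappa x$, and $q=tg$ satisfies $\sigma^2g'=\mu q-xg$ and $\sigma^2q'=\mu g-xq$. It follows that $\sigma^2(\mu xg-\sigma^2q)$ has derivative $xJ$ and vanishes at $0$, so it equals $K$. Hence
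\begin{equation}\label{eq:psi}
D_0(x)=x^2g(x)\psi(x),\qquad\psi(x)=\mu x-\tanh\kappa x+\frac{2\sigma^4(\kappa x-\tanh\kappa x)}{x^2}.
\end{equation}
The plan is to bound $\psi$ from below by its tangent at $1$.

\begin{lemma}\label{lem:psi}
The function $\psi$ is convex on $(0,\infty)$, with $\psi(1)>0$ and $\psi'(1)>0$.
\end{lemma}

\begin{proof}
In terms of $z=\kappa x$,
\[
\psi=\sigma^2(z-\tanh z)+\mu^2\chi(z),\qquad\chi(z)=\frac{2(z-\tanh z)}{z^2}-\tanh z .
\]
The first term is convex. For the second, differentiation gives
\[
z^4\cosh^3z\cdot\chi''(z)=z\cosh3z-3\sinh3z+11z\cosh z+(2z^4+4z^2-3)\sinh z .
\]
The right side is odd, and for odd $j$ the coefficient of $z^j/j!$ in its Taylor series is
\[
3^{j-1}(j-9)+11j-3+4j(j-1)+2j(j-1)(j-2)(j-3).
\]
This equals $0,0,48,464$ for $j=1,3,5,7$, and is positive for $j\ge9$. So $\psi$ is convex.

Next, $\psi(1)=N-P\tanh\kappa$, where $N=3\mu-2\mu^3$ and $P=3-4\mu^2+2\mu^4>0$. Since $P-N=(1-\mu)(3-4\mu^2-2\mu^3)$, there is a $\mu_0\in(0,1)$ such that $N<P$ on $[0,\mu_0)$ and $N\ge P$ on $[\mu_0,1)$. On the second interval $\psi(1)>0$ is clear. On the first, $\artanh(N/P)-\kappa$ vanishes at $\mu=0$, and its derivative in $\mu$ is
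\[
\frac{9-6\mu^2-10\mu^4+4\mu^6}{P^2-N^2}-\frac{1+\mu^2}{(1-\mu^2)^2}=\frac{4\mu^4+2\mu^6}{(1-\mu^2)(P^2-N^2)},
\]
where we used $P^2-N^2=(1-\mu^2)(9-24\mu^2+16\mu^4-4\mu^6)$. This is positive on $(0,\mu_0)$, so $\psi(1)>0$ there as well. Finally, $\psi(0+)=0$ and convexity give $\psi'(1)\ge\psi(1)>0$.
\end{proof}

\begin{lemma}\label{lem:mean}
For all $\mu,\theta\in[0,1)$, we have $\int_0^\infty(x-1)\,x^2g_\mu(x)g_\theta(x)\,dx\ge0$.
\end{lemma}

\begin{proof}
Let $\tau^2=1-\theta^2$ and $\gamma=\theta/\tau^2$. Since $g_\theta(x)\propto e^{-x^2/(2\tau^2)}\cosh\gamma x$,
\[
\lambda_\theta(x):=-\frac{d}{dx}\log\big(xg_\theta(x)\big)=\frac x{\tau^2}-\gamma\tanh\gamma x-\frac1x .
\]
With $z=\gamma x$,
\[
\lambda_\theta'(x)=\frac1{\tau^2}+\frac1{x^2}\Big(1-\frac{z^2}{\cosh^2z}\Big)>0\qquad\text{and}\qquad\lambda_\theta''(x)=\frac2{x^3}\Big(\frac{z^3\tanh z}{\cosh^2z}-1\Big)<0,
\]
because $\cosh^2z\ge1+z^2+z^4/3>\max\{z^2,z^3\}$. Also $\lambda_\theta(1)=\gamma(\theta-\tanh\gamma)\le0$, because $\artanh\theta\le\theta/(1-\theta^2)=\gamma$.

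Thus $\lambda=\lambda_\mu+\lambda_\theta$ is concave, with $\lambda(1)\le0$ and $\lambda'(1)>0$, and so $\lambda(x)\le\lambda'(1)(x-1)$. The function $\omega=x^2g_\mu g_\theta$ vanishes at $0$ and at $\infty$, and $\omega'=-\lambda\omega$. Hence $0=\int_0^\infty\lambda\omega\le\lambda'(1)\int_0^\infty(x-1)\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $R\ge1$, apply Theorem~\ref{thm:many}. For $0\le R<1$ we have $D_R=RD_1+(1-R)D_0$, so by Theorem~\ref{thm:dist} it suffices to show that $\E[D_0(|Y|)]>0$. Let $Y$ have bias $\theta$, and let $\omega=x^2g_\mu g_\theta$. By \eqref{eq:psi} and Lemmas~\ref{lem:psi} and~\ref{lem:mean},
\[
\E[D_0(|Y|)]=\int_0^\infty\psi\,\omega\ge\psi(1)\int_0^\infty\omega+\psi'(1)\int_0^\infty(x-1)\,\omega>0.\qedhere
\]
\end{proof}

\end{document}
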